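# A short proof of Shelah's colouring theorem for $\aleph_2$ and all double successors of regular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved in ZFC that $\mathrm{Pr}_1(\lambda^{++},\lambda^{++},\lambda^{++},\lambda)$ holds for every infinite regular cardinal $\lambda$. In particular, the $\aleph_2$-chain condition is not productive. We give a short direct proof. Each step of a walk receives a score, computed from the largest weight seen before and after that step, and we select the step with the highest score. A counting argument shows that the selected ordinal can be prescribed simultaneously for all walks between two members of a given disjoint family. No auxiliary strong colouring is needed.

## 1. Introduction

Identify $[\kappa]^2$ with $\{(\alpha,\beta):\alpha<\beta<\kappa\}$. For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$. The notation $a<\delta<b$, for an ordinal $\delta$, is read similarly.

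The principle $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\lambda)$ asserts that there is a colouring $c:[\kappa]^2\to\kappa$ with the following property:

> For every family $\mathcal A$ of $\kappa$ pairwise disjoint nonempty subsets of $\kappa$, each of size $<\lambda$, and every $\tau<\kappa$, there are $a<b$ in $\mathcal A$ with $c[a\times b]=\{\tau\}$.

**Theorem (Shelah [6, Theorem 1.1 and Conclusion 4.2]).** *For every infinite regular cardinal $\lambda$, $\mathrm{Pr}_1(\lambda^{++},\lambda^{++},\lambda^{++},\lambda)$ holds. In particular, $\mathrm{Pr}_1(\aleph_2,\aleph_2,\aleph_2,\aleph_0)$ holds.*

### Previous work

Galvin [1] constructed two-valued colourings of this kind from instances of GCH and applied them to products of chain conditions. Todorcevic [8] introduced walks on ordinals and proved in ZFC that $\kappa\not\to[\kappa]^2_\kappa$ for every successor $\kappa$ of a regular cardinal. This is the case in which $\mathcal A$ consists of singletons.

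Shelah's proof of the theorem has two stages.

1. He constructs a strong colouring of the finite sequences from $\lambda^+$, whose property he calls $\mathrm{Pr}_6$. In [6, §1] it is derived from an earlier colouring theorem on $\omega_1$. In [6, §4] it is constructed by pressing down.
2. He lifts this colouring to $\lambda^{++}$. The lifting uses two partitions into stationary sets and a family of $\lambda^{++}$ subsets of $\lambda^+$, none covered by fewer than $\lambda$ others. Repeated pressing down then steers the walks through four chosen intermediate ordinals.

Rinot [3] proved a more general theorem: $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\lambda)$ holds whenever $\lambda,\kappa$ are regular, $\lambda^+<\kappa$, and $\{\delta<\kappa:\operatorname{cf}(\delta)\ge\lambda\}$ has a nonreflecting stationary subset. His approach also combines walks with an auxiliary principle about finite sequences, called $\mathrm{P}\ell_6$. So do the stronger transformation theorems of Rinot and Zhang [4].

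Under additional hypotheses, the fourth parameter at $\aleph_2$ can be raised to $\aleph_1$; see Shelah [7] and Rinot–Zhang [5].

### What is new

The contribution of this paper is a new colouring with a shorter and more elementary verification. It proves the theorem above in full; we do not reprove the extensions in [3, 4, 5, 7].

The auxiliary colouring of finite sequences is eliminated, together with the machinery that lifts it. The final walks are steered through just one chosen ordinal. The argument uses no pressing down, $\Delta$-systems, club guessing, oscillation or elementary submodels. The only result quoted is the following textbook fact, due to Ulam for successor cardinals and to Solovay in general [2, Theorem 8.10].

**Fact.** *Every stationary subset of a regular uncountable cardinal $\kappa$ can be partitioned into $\kappa$ stationary sets.*

Walks, the maximal weight function $\rho_1$, and the idea of colouring a pair by the stationary set containing a selected point of its walk are due to Todorcevic [8, 9]. Lemmas 1 and 2 below are versions of standard facts about walks, and we prove both.

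The closest precedent we know for our selection rule is the proof of [5, Theorem B], which assumes $\square(\kappa)$ and builds on [7]. There each ordinal carries a fixed label, and the first point of the walk with the largest label is selected. This makes the selection constant on some $a\times b$, but does not prescribe its value. Our new ingredient is to replace the fixed label by a score depending on two consecutive running maxima of the weights. This lets us prescribe the value.

## 2. The colouring

Fix an infinite regular cardinal $\lambda$, and put
$$\mu=\lambda^+,\qquad \kappa=\lambda^{++},\qquad S=\{\delta<\kappa:\operatorname{cf}(\delta)=\mu\}.$$
For the theorem on $\aleph_2$, read $\omega,\omega_1,\omega_2$ for $\lambda,\mu,\kappa$. Choose:

- for each nonzero $\xi<\kappa$, a cofinal set $C_\xi\subseteq\xi$ of order type at most $\mu$, with $C_{\eta+1}=\{\eta\}$;
- for each $y<\mu$, an injection $e_y:y+1\to\lambda$;
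- by the Fact, a map $h:\kappa\to\kappa$ that takes each value on a stationary subset of $S$.

For $\alpha<\beta<\kappa$, the *walk from $\beta$ to $\alpha$* is the sequence
$$\beta=\beta_0>\beta_1>\dots>\beta_n=\alpha,\qquad \beta_{k+1}=\min(C_{\beta_k}\setminus\alpha).$$
It reaches $\alpha$ in finitely many steps because it is decreasing.

For $k<n$, the *weight* of step $k$ is $\operatorname{otp}(C_{\beta_k}\cap\alpha)$. This is less than $\mu$, since $C_{\beta_k}\cap\alpha$ is a proper initial segment of $C_{\beta_k}$. Define the *running maxima* $r_k<\mu$ and the *scores* $s_k<\lambda$ by
$$r_0=0,\qquad r_{k+1}=\max\{r_k,\ \operatorname{otp}(C_{\beta_k}\cap\alpha)\},\qquad s_k=e_{r_{k+1}}(r_k)\qquad(k<n).$$
Write
$$\rho_1(\alpha,\beta)=r_n,\qquad s(\alpha,\beta)=\max_{k<n}s_k$$
for the largest weight and the highest score of the walk.

Let $t(\alpha,\beta)=\beta_k$, where $k$ is least with $s_k=s(\alpha,\beta)$. The colouring is
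$$c(\alpha,\beta)=h(t(\alpha,\beta)).$$

The idea is as follows. Suppose that the walk from $\beta$ to $\alpha$ passes through $\delta$, and that the step from $\delta$ has a weight $y$ larger than all earlier weights. The score of that step is $e_y(\rho_1(\delta,\beta))$, which we can make large by varying $\beta$. The later scores do not depend on $\beta$, because $y$ has replaced the previous maximum. The earlier scores do not depend on $\alpha$, once $\alpha$ is close to $\delta$, and we can bound them in advance by the pigeonhole principle.

## 3. The proof

**Lemma 1.** *Let $\delta\in S$, let $B\subseteq(\delta,\kappa)$ have size at most $\lambda$, and let $x<\mu$. For all sufficiently large $\alpha<\delta$:*

1. *for each $\beta\in B$, the walk from $\beta$ to $\alpha$ consists of the walk from $\beta$ to $\delta$ followed by the walk from $\delta$ to $\alpha$, with the same weights as in those two walks;*
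2. *$\operatorname{otp}(C_\delta\cap\alpha)>x$, and hence $\rho_1(\alpha,\beta)>x$ for all $\beta\in B$.*

*Proof.* At most $\lambda$ ordinals $\xi>\delta$ occur on the walks from members of $B$ to $\delta$. For each of them, $|C_\xi\cap\delta|\le\lambda$. Since $\operatorname{cf}(\delta)=\lambda^+$, the union of these sets $C_\xi\cap\delta$ is bounded in $\delta$.

If $\alpha<\delta$ lies above this union, then $C_\xi\cap\alpha=C_\xi\cap\delta$ for each such $\xi$. The step from $\xi$ towards $\alpha$ therefore has the same destination and weight as the step from $\xi$ towards $\delta$. This gives (1). Clause (2) follows because $C_\delta$ is cofinal in $\delta$ and so has order type $\mu$. ∎

From now on, fix a family $\mathcal A$ of $\kappa$ pairwise disjoint nonempty subsets of $\kappa$, each of size $<\lambda$. By disjointness, for every $\eta<\kappa$ some member of $\mathcal A$ lies above $\eta$.

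**Lemma 2.** *All sufficiently large $\delta<\kappa$ have the following property:*

$(*)$ *for every $x<\mu$ there is $b\in\mathcal A$ above $\delta$ such that $\rho_1(\delta,\beta)>x$ for all $\beta\in b$.*

*Proof.* For $x<\mu$, let $N_x$ be the set of $\delta<\kappa$ for which there is no such $b$. Suppose that $|N_x|\ge\mu$, and let $\gamma\in S$ be the supremum of the first $\mu$ elements of $N_x$. Take $b\in\mathcal A$ above $\gamma$. By Lemma 1, applied to $\gamma$, $b$ and $x$, all sufficiently large $\delta<\gamma$ lie outside $N_x$. This contradicts the choice of $\gamma$.

Thus $\bigcup_{x<\mu}N_x$ has size at most $\mu$, and so is bounded in $\kappa$. ∎

**Proposition.** *There is a club $D\subseteq\kappa$ such that, for every $\delta\in D\cap S$, there are $a,b\in\mathcal A$ with $a<\delta<b$ and $t[a\times b]=\{\delta\}$.*

*Proof.* For each $\eta<\kappa$ pick $a_\eta\in\mathcal A$ above $\eta$. By Lemma 2, there is a club $D$ whose members satisfy $(*)$ and are closed under the map $\eta\mapsto\sup a_\eta$. Fix $\delta\in D\cap S$. Every interval $(\eta,\delta)$ with $\eta<\delta$ then includes a member of $\mathcal A$.

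**Step 1: choose $\lambda$ candidates for $b$.** For each $x<\mu$, take $b_x\in\mathcal A$ as in $(*)$, and put
$$R_x=\{\rho_1(\delta,\beta):\beta\in b_x\}.$$
This is a nonempty bounded subset of $\mu$ lying above $x$.

Since $\lambda$ is regular, $\sup_{\beta\in b_x}s(\delta,\beta)<\lambda$. This supremum therefore takes the same value $\sigma_0<\lambda$ for unboundedly many $x<\mu$. Recursively choose $\lambda$ of these $x$, each above the sets $R_{x'}$ for all previously chosen $x'$. We obtain a set $X\subseteq\mu$ of size $\lambda$ such that:

- the sets $R_x$, for $x\in X$, are pairwise disjoint;
- $s(\delta,\beta)\le\sigma_0$ for every $\beta$ in $B=\bigcup_{x\in X}b_x$.

**Step 2: choose $a$.** Apply Lemma 1 to $\delta$, $B$ and the ordinal $\sup\bigcup_{x\in X}R_x<\mu$. Take $a\in\mathcal A$ below $\delta$, all of whose elements are large enough for the conclusions of that lemma. For $\alpha\in a$, write $y_\alpha=\operatorname{otp}(C_\delta\cap\alpha)$. Then
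$$y_\alpha>\rho_1(\delta,\beta)\qquad\text{for all }\alpha\in a,\ \beta\in B. \tag{1}$$
Since $|a|<\lambda$, we can fix $\sigma$ with $\sigma_0\le\sigma<\lambda$ and $s(\alpha,\delta)\le\sigma$ for all $\alpha\in a$.

**Step 3: choose $b$.** Each $e_{y_\alpha}$ is injective, so the set
$$Z=\bigcup_{\alpha\in a}\{z\le y_\alpha: e_{y_\alpha}(z)\le\sigma\}$$
has size at most $|a|\cdot|\sigma+1|<\lambda$. It cannot meet all of the $\lambda$ disjoint sets $R_x$, $x\in X$. Choose $x\in X$ with $R_x\cap Z=\emptyset$, and let $b=b_x$. By (1) and the definition of $Z$,
$$e_{y_\alpha}(\rho_1(\delta,\beta))>\sigma\qquad\text{for all }\alpha\in a,\ \beta\in b. \tag{2}$$

**Verification.** Let $\alpha\in a$ and $\beta\in b$. By Step 2, the walk $\beta_0>\dots>\beta_n$ from $\beta$ to $\alpha$ is the walk from $\beta$ to $\delta$ followed by the walk from $\delta$ to $\alpha$, with the same weights. Let $p<n$ be such that $\beta_p=\delta$. Then $r_p=\rho_1(\delta,\beta)$, and $r_{p+1}=y_\alpha$ by (1). Consider the score $s_k$ for $k<n$.

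- If $k<p$, then $s_k$ is a score of the walk from $\beta$ to $\delta$. So $s_k\le s(\delta,\beta)\le\sigma$.
- If $k=p$, then $s_k=e_{y_\alpha}(\rho_1(\delta,\beta))>\sigma$, by (2).
- If $k>p$, then deleting the first $p$ steps changes neither $r_k$ nor $r_{k+1}$, since the weight $y_\alpha$ of step $p$ exceeds all earlier weights. Hence $s_k$ is a score of the walk from $\delta$ to $\alpha$. So $s_k\le s(\alpha,\delta)\le\sigma$.

Step $p$ is thus the unique step with the highest score, and $t(\alpha,\beta)=\delta$. ∎

*Proof of the Theorem.* Given $\mathcal A$ and $\tau<\kappa$, let $D$ be as in the Proposition. By the choice of $h$, there is $\delta\in D\cap S$ with $h(\delta)=\tau$. The Proposition gives $a<b$ in $\mathcal A$ with $t[a\times b]=\{\delta\}$. Hence $c[a\times b]=\{\tau\}$. ∎

## 4. Non-productivity of the chain condition

For completeness, we include Galvin's standard deduction [1] of the best known consequence. It uses the $\Delta$-system lemma for finite sets.

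**Corollary (Shelah).** *For every infinite regular $\lambda$, there are two $\lambda^{++}$-c.c. partial orders whose product is not $\lambda^{++}$-c.c. In particular, the $\aleph_2$-c.c. is not productive.*

*Proof.* For $i<2$, let $P_i$ consist of the finite sets $p\subseteq\kappa$ all of whose pairs have colour $i$ under $c$, ordered by reverse inclusion. The conditions $(\{\alpha\},\{\alpha\})$, for $\alpha<\kappa$, form an antichain in $P_0\times P_1$.

Given $\kappa$ distinct conditions in $P_i$, pass to $\kappa$ of them that form a $\Delta$-system with root $u$ and are all different from $u$. Applying the Theorem to the disjoint sets $p\setminus u$ gives two of these conditions, $p$ and $q$, with
$$c[(p\setminus u)\times(q\setminus u)]=\{i\}.$$
Then $p\cup q\in P_i$ extends both. So $P_i$ satisfies the $\kappa$-c.c. ∎

Passing to Boolean completions and their Stone spaces gives the corresponding statements for Boolean algebras and compact Hausdorff spaces.
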